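# The Connectivity Threshold for Switching Perfect Matchings in Random Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$-switch graph $\mathcal H_k(G)$ has the perfect matchings of a graph $G$ as its vertices. Two matchings are adjacent if one is obtained from the other by replacing at most $k$ edges. For $k=2$ this is the transition graph of the switch Markov chain of Diaconis, Graham, and Holmes.

The basic question about this graph is when it is connected. The answer is known for hereditary graph classes and, up to additive constants, under minimum degree conditions. We answer it for random graphs. For every fixed $k\ge2$, the threshold is $p=\Theta\big((n\log n)^{1/k}/n\big)$, both for the Erdős–Rényi graph and for the random bipartite graph. In particular, the switch chain becomes irreducible at $p=\Theta(\sqrt{\log n/n})$. The proof adapts Krishnan's movability method for friends-and-strangers graphs.

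## 1. Introduction

Diaconis, Graham, and Holmes [7] proposed the switch chain as a way to sample permutations with restricted positions. We use the formulation of Kang and Legrand-Duchesne [11].

**Definition 1.1.** Let $G$ be a graph and $k\ge2$. The vertices of the *$k$-switch graph* $\mathcal H_k(G)$ are the perfect matchings of $G$. Distinct matchings $M,M'$ are adjacent if $|M\triangle M'|\le2k$.

A *switch* replaces $M$ by $M\triangle Z$, where $Z$ is an $M$-alternating cycle of length at most $2k$. Two matchings lie in the same component of $\mathcal H_k(G)$ exactly when a sequence of switches leads from one to the other.

Throughout, $k$ is fixed, $n$ is even, and $K$ is either $K_n$ or $K_{n/2,n/2}$, with vertex set $[n]$. We obtain $\mathcal G(K,p)$ by keeping each edge of $K$ independently with probability $p$. We regard a perfect matching $M$ as an involution, so $M(v)$ is the partner of $v$.

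**Remark 1.2.** If $G$ is bipartite, think of one part as people and the other as chairs, with edges recording who may sit where. A perfect matching is a legal seating. A switch lets at most $k$ people trade chairs cyclically, provided the new seating is legal.

**Example 1.3.** The hexagon $123456$ has two perfect matchings, and both are isolated in $\mathcal H_2$. Adding the chord $14$ creates the matching $\{14,23,56\}$, which is adjacent to both. New edges can also create new isolated matchings, so connectivity is not a monotone property of $G$.

Dyer, Jerrum, and Müller [8] showed that the chordal bipartite graphs form the largest hereditary class of bipartite graphs on which $\mathcal H_2$ is always connected. Dyer and Müller [9] treated nonbipartite classes. Bonamy et al. [6] proved that reachability in $\mathcal H_2(G)$ is PSPACE-complete. Kleer, Patel, and Stroh [12] studied the corresponding moves on Hamilton cycles of dense graphs.

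### 1.1. Previous Results

The closest earlier work is that of Kang and Legrand-Duchesne. Motivated by the phase diagrams of random discrete systems, they examined how $\mathcal H_k(G)$ changes with the minimum degree.

**Theorem 1.4** ([11]). *Let $G$ have $n$ vertices. If $\delta(G)\ge\lfloor2n/3\rfloor+1$, then $\mathcal H_2(G)$ is connected. If $\delta(G)\ge n/2+2$, then $\mathcal H_3(G)$ is connected. Both bounds are optimal up to an additive constant.*

For $\mathcal G(K_n,p)$, this applies only when $p$ is at least about $2/3$ or $1/2$, respectively. We know of no connectivity result for $p=o(1)$, and the following question appears to have been open for every $k$.

**Question 1.5.** For which $p=p(n)$ is $\mathcal H_k(\mathcal G(K,p))$ connected with high probability?

Our method comes from another reconfiguration problem. Krishnan [13] and, concurrently, Baldissera, Dias do Couto, Griffiths, and Moreira [3] proved that the friends-and-strangers graph of independent random graphs $\mathcal G(K_n,p)$ and $\mathcal G(K_n,q)$ is connected with high probability once $pq\ge Cn^{-1}\log n$. Krishnan's proof reduces connectivity to moving one person while a few others are protected.

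### 1.2. Heuristic Argument

This subsection is motivation only. Take $K=K_n$ and $d=np$. The expected number of perfect matchings is $\exp(\frac n2\log d+O(n))$. A given matching has about $d^k/(2k)$ alternating $2k$-cycles in expectation, so it should be isolated with probability roughly $\exp(-d^k/(2k))$. These quantities balance when $d^k\approx kn\log d$, that is, when $d^k\approx n\log n$.

### 1.3. Main Result

**Theorem 1.6.** *For every $k\ge2$ there is $C'>0$ with the following property. If $G_0\sim\mathcal G(K,p)$ and*
$$(np)^k\ge C'n\log n,$$
*then with high probability $\mathcal H_k(G)$ is connected for every graph $G$ with $G_0\subseteq G\subseteq K$.*

This is tight up to the constant, which we do not determine.

**Theorem 1.7.** *For every $k\ge2$ there is $c>0$ with the following property. If $G\sim\mathcal G(K,p)$, where $np\ge5\log n$ and*
$$(np)^k\le cn\log n,$$
*then with high probability $\mathcal H_k(G)$ is disconnected. If also $np\ge n^{1/(4k)}$, then with high probability it has an isolated vertex.*

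For example, if $p=n^{-\alpha}$ with $0<\alpha<1$ fixed, then with high probability the least $k$ for which $\mathcal H_k(G)$ is connected is $\lfloor1/(1-\alpha)\rfloor+1$.

**Remark 1.8.** We take three ideas from [13]. The first is to bring helpers into position while protecting a small set, make a local change, and then undo the preparation. (The undoing step has antecedents in Bangachev [4] and in the exchangeability method of Alon, Defant, and Kravitz [1].) The second is to use linearly many independent centers to beat a union bound over all states. The third is to run separate moves in disjoint regions.

Two further ingredients are needed here. First, the state space depends on $G$, and no set of transpositions generates it. We use movability instead to deform alternating cycles until they shorten. This step resembles the use of connected links by Babson, Hoffman, and Kahle [2] to prove simple connectivity. Second, the centers leave an exceptional set of linear size, which we remove by an iteration.

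The progress argument in Proposition 3.7 is of the kind used in [12]. The proof of Theorem 1.7 follows the block-by-block strategy of Bollobás, Janson, and Scott [5].

## 2. Preliminaries

Logarithms are natural, $n$ is sufficiently large, and $h=k-1$. We use the following terminology.

- The *sides* of $K_{n/2,n/2}$ are its two parts, each *opposite* to the other. The graph $K_n$ has the single side $[n]$, which is opposite to itself.
- If $\phi$ is the identity or a perfect matching of $K$, a set $V$ is *$\phi$-closed* if $\phi(V)=V$.
- A switch is *inside* $T$ if all vertices of its cycle lie in $T$.

If $T$ is $M$-closed, a sequence of switches inside $T$ starting from $M$ can also be applied to any matching that agrees with $M$ on $T$. In particular, sequences inside disjoint $M$-closed sets can be run one after another.

We use the standard Chernoff and Hoeffding bounds [10]. In particular, a binomial variable $X$ of mean $\mu$ satisfies
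$$\mathbb P(X\le\mu/2)\le e^{-\mu/8},\qquad \mathbb P(X\ge t)\le(e\mu/t)^t\quad(t\ge\mu).$$

The following setting is in force until the end of Section 5. Define
$$\gamma_j=\tfrac14(18k)^{-j},\quad \gamma=\frac{\gamma_{2k}}6,\quad \beta=\frac{\gamma^2}{1000},\quad \lambda=\frac\beta4,\quad \varepsilon=\frac{\beta}{18k},\quad \kappa=20k+\frac2\varepsilon .$$
Let $C$ be sufficiently large in terms of $k$. Define $d=np$ by $d^k=Cn\log n$, and put $s=\lceil3p^{-1}\log n\rceil$. Then $s=o(n)$ and
$$d^h=Cp^{-1}\log n\ge Cs/4. \tag{2.1}$$
Let $G_1\sim\mathcal G(K,p)$ and $G_2\sim\mathcal G(K_n,p)$ be independent. A *completion* is any graph $G$ with $G_1\cup(G_2\cap K)\subseteq G\subseteq K$.

**Lemma 2.1.** *With high probability, $G_1$ has the following properties.*

- **(P1)** *All degrees lie between $d/3$ and $2d$.*
- **(P2)** *If $|B|\le\beta n$, then at most $|B|/(\beta d)$ vertices have $\gamma d$ or more neighbors in $B$.*
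- **(P3)** *Any two disjoint sets of at least $s$ vertices, lying in opposite sides, are joined by an edge.*

*Proof.* Chernoff's bound gives (P1). Property (P3) fails with probability at most $n^{2s}e^{-ps^2}\le n^{-s}$.

Suppose (P2) fails for a set $B$ of size $b$. Then $b\ge\gamma d$, and there is a set $A$ of $a=\lfloor b/(\beta d)\rfloor+1\le2b/(\beta d)$ vertices, each with at least $\gamma d$ neighbors in $B$. So at least $t=\gamma da/2\ge2b$ edges are present among at most $ab$ pairs. For fixed $A,B$, this has probability at most $(2eb/(\gamma n))^{2b}$. There are at most $n^a(en/b)^b\le(e^2n/b)^b$ choices of $A,B$. The total probability is at most
$$\sum_{\gamma d\le b\le\beta n}\left(\frac{4e^4b}{\gamma^2n}\right)^b=o(1).\qquad\square$$

Fix such a $G_1$, and let $N(\cdot)$ denote neighborhoods in $G_1$. Applying (P2) to $N(A)\cap U$ shows that if every vertex of $A$ has at least $\gamma d$ neighbors in $U$, then
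$$|N(A)\cap U|\ge\beta\min\{d|A|,n\}. \tag{2.2}$$

Call $V$ *$\alpha$-rich* if every vertex of $G_1$ has at least $\alpha d$ neighbors in $V$. By (P1), the complement of any set of at most $20k$ vertices is $\gamma_0$-rich.

**Lemma 2.2.** *Let $\alpha\ge\gamma$ and $m\le9k$. A $\phi$-closed $\alpha$-rich set $V$ has at least $\alpha n/4$ vertices in each side. It can be partitioned into $m$ sets that are $\phi$-closed and $\alpha/(2m)$-rich.*

*Proof.* The opposite side sends at least $\alpha dn/2$ edges to $V$, and degrees are at most $2d$. This gives the first claim.

For the second, assign the orbits of $\phi$ in $V$ to parts uniformly and independently. The degree of a vertex into a part is a sum of at most $2d$ independent variables in $\{0,1,2\}$, with mean at least $\alpha d/m$. It is below $\alpha d/(2m)$ with probability $e^{-\Omega(d)}$, so a union bound applies. $\square$

A *chain* for $\phi$ is a sequence $u_0,\dots,u_\ell$ with $u_{i-1}\phi(u_i)\in E(G_1)$ for all $i$. It is *simple in $V$* if $u_1,\dots,u_\ell$ belong to $V$ and lie in distinct orbits of $\phi$. For the identity, a chain is a walk. For a matching $M$, it describes the alternating walk $u_0,M(u_1),u_1,\dots,M(u_\ell),u_\ell$.

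**Lemma 2.3.** *Let $V$ be $\phi$-closed and $\gamma$-rich, and let $0\le j\le h$. Suppose each vertex of a set $A$ ends a given chain of length $\ell\le\log^2n$ that is simple in $V$. Then at least $\lambda^j\min\{d^j|A|,n\}$ vertices end chains of length $\ell+j$ that are simple in $V$ and extend given chains.*

*Proof.* Consider one step, and suppose first that $|A|\le n/d$. From $\phi(N(A)\cap V)$, delete the orbits of all vertices on the given chains. Every remaining vertex ends a simple extension. By (2.2), at least $\beta d|A|-O(|A|\log^2n)\ge\beta d|A|/2$ vertices remain.

If $|A|>n/d$, use a subset of size $\lfloor n/d\rfloor$. In both cases we obtain at least $\lambda\min\{d|A|,n\}$ endpoints. Now iterate. $\square$

## 3. Movability

This section is deterministic and applies to any spanning subgraph $G$ of $K$.

**Definition 3.1.** The graph $G$ is *movable* if the following holds for every perfect matching $M$ of $G$, every $M$-closed set $S$ with $|S|\le10k$, and every edge $e$ of $G-S$. Some sequence of switches avoiding $S$ turns $M$ into a matching containing $e$. We say that $S$ is *protected*.

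**Definition 3.2.** An even cycle $Z$ of $G$ is *free* if $M$ and $M\triangle Z$ lie in the same component of $\mathcal H_k(G)$ whenever $Z$ is $M$-alternating.

Even cycles of length at most $2k$ are free. Movability lets us pass freeness from some cycles to others.

**Lemma 3.3.** *Let $G$ be movable. Let $P_1,P_2,P_3$ be distinct, internally disjoint paths of odd length with the same ends and at most $10k$ vertices in total. If two of the three cycles $P_i\cup P_j$ are free, then so is the third.*

*Proof.* Suppose $P_1\cup P_3$ and $P_2\cup P_3$ are free, and let $Z=P_1\cup P_2$ be $M$-alternating. Since the paths have odd length, we may assume that both end edges of $P_1$ belong to $M$.

Insert the even-numbered edges of $P_3$ into the matching one at a time, protecting $V(Z)$ and the edges already inserted. Call this sequence of switches $\Sigma$, and call the result $M_1$.

The cycle $P_1\cup P_3$ is now alternating. After it is flipped, $P_2\cup P_3$ is alternating, and flipping that cycle gives $M_1\triangle Z$. Both cycles are free, so $M_1$ and $M_1\triangle Z$ lie in the same component.

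Since $\Sigma$ avoids $V(Z)$, it also takes $M\triangle Z$ to $M_1\triangle Z$. Running it backwards completes a route from $M$ to $M\triangle Z$. $\square$

To apply this lemma we need a supply of paths.

**Definition 3.4.** The graph $G$ is *linked* if the following hold for every set $S$ with $|S|\le10k$. Each path asserted to exist lies in $G$ and has all its internal vertices outside $S$.

- **(L1)** If distinct $u,y\in S$ are joined by a path of length $k$ in $K$, then there is a $u$–$y$ path of length $k$.
- **(L2)** Let $x,u,\dots,y$ be a path of length $k+1$ in $G[S]$, and let $v\in S\setminus\{u\}$ be adjacent to $x$ in $G$. Then for some even $r\ge2$ there is a path $u=u_0,\dots,u_{rh}=v$ such that, for $0<i<r$, the vertex $u_{ih}$ is adjacent in $G$ to $y$ when $i$ is odd and to $x$ when $i$ is even.
- **(L3)** Let $M$ be a perfect matching of $G$ for which $S$ is $M$-closed. Any distinct $x,y\in S$ in opposite sides are joined by an $M$-alternating path of length $4k-3$.

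For the rest of this section, $G$ is movable and linked.

**Lemma 3.5.** *Let $Z$ be an even cycle with $2k<|Z|\le8k$. Obtain $Z'$ by replacing a subpath $P$ of length $k$ with a path $P'$ of length $k$ that has the same ends and whose interior avoids $Z$. Then $Z$ is free if and only if $Z'$ is free.*

*Proof.* By Lemma 3.3, replacing an odd subpath by another odd path does not affect freeness if the two lengths sum to $2k$. This settles the case of odd $k$.

Suppose $k$ is even, and let $y,z$ be the ends of $P$. Let $w$ be the neighbor of $y$ on $P$, and let $w'$ be the neighbor of $z$ on $P'$. They are antipodal on the $2k$-cycle $P\cup P'$. So (L1) gives a $w'$–$w$ path $R$ of length $k$ whose interior avoids $Z\cup P'$.

First replace the edge $yw$ by the path $yP'w'Rw$. Then replace the subpath $w'RwPz$ by the edge $w'z$. Each step trades paths of lengths $1$ and $2k-1$ and involves at most $10k$ vertices. The result is $Z'$. $\square$

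**Lemma 3.6.** *Every even cycle of length at most $8k$ is free.*

*Proof.* We use induction on the length $\ell$ of the cycle $Z$, and may assume $\ell\ge2k+2$. Fix $x_0\in V(Z)$. Two applications of (L1) give a $2k$-cycle $Y=x_0x_1\cdots x_{2k-1}$ that meets $Z$ only in $x_0$. Let $j$ be the odd member of $\{k+1,k+2\}$, so $j\le2k-1$.

For $0\le i\le j$ we construct an $\ell$-cycle $Z_i$ that contains the path $x_0\cdots x_i$, contains no other vertex of $Y$, and is free if and only if $Z$ is. Take $Z_0=Z$.

Given $Z_i$ with $i<j$, let $Q_0=(x,u,\dots,y)$ be the subpath of length $k+1$ that continues $x_0\cdots x_i$ from $x=x_i$. Its interior avoids $x_0,\dots,x_i$, because $i+k+1\le\ell$. Apply (L2) with $S=V(Z_i)\cup V(Y)$ and $v=x_{i+1}$.

For $1\le t\le r$, form an $x$–$y$ path $Q_t$ of length $k+1$ from the segment $u_{(t-1)h},\dots,u_{th}$. Join $x$ to the end whose index is an even multiple of $h$, and join $y$ to the other end.

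The paths $Q_{t-1}$ and $Q_t$ share the edge joining $u_{(t-1)h}$ to $x$ or $y$. Their remaining portions have length $k$, and the interior of the new portion avoids the current cycle. By Lemma 3.5, we may replace $Q_0$ successively by $Q_1,\dots,Q_r$ without affecting freeness. Since $Q_r$ starts with $x_ix_{i+1}$, the resulting cycle serves as $Z_{i+1}$.

Finally, let $P_1=x_0\cdots x_j$, let $P_2$ be the rest of $Z_j$, and let $P_3$ be the rest of $Y$. All three paths have odd length. The cycle $P_1\cup P_3=Y$ is free. The cycle $P_2\cup P_3$ has length $\ell+2k-2j\le\ell-2$, so it is free by induction. By Lemma 3.3, $Z_j$ is free, and hence so is $Z$. $\square$

**Proposition 3.7.** *If $G$ is movable and linked, then $\mathcal H_k(G)$ is connected.*

*Proof.* Let $M\ne M'$ be perfect matchings. It suffices to find a matching in the component of $M$ that shares more edges with $M'$.

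Let $Z$ be a cycle of $M\triangle M'$. If $|Z|\le8k$, take $M\triangle Z$, using Lemma 3.6. Otherwise take a subpath $Q$ of $Z$ on $4k$ vertices that begins and ends with edges of $M$. By (L3) with $S=V(Q)$, it extends to an alternating cycle of length $8k-4$, which is free. Flipping this cycle gains the $2k-1$ edges of $M'$ on $Q$. It loses at most $2k-2$ edges of $M'$, since that is the number of edges of $M$ on the closing path. $\square$

## 4. Construction

One construction supplies both the paths in (L2) and the switches that move a single vertex. It is a chain that returns to a random set every $h$ steps.

**Lemma 4.1.** *Let $V$ be $\phi$-closed and $6\gamma$-rich, and let $u,v\notin V$ lie in the same side. Let $W_1,W_2$ be either equal or independent, each containing every vertex of $V$ independently with probability $p$. Read their subscripts modulo $2$.*

*With probability at least $1-n^{-\kappa}$, there are an even $r\ge2$ and a chain $u=u_0,\dots,u_{rh}=v$ such that $u_0,\dots,u_{rh-1}$ is simple in $V$ and $u_{ih}\in W_i$ for $0<i<r$.*

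*Proof.* Partition $V$ into $\phi$-closed $\gamma$-rich sets $V_1,V_2,V_3$. Put $a_0=1$ and, for $i\ge1$,
$$a_i=2^i\lceil(2\kappa+2)\log n\rceil .$$
Let $m$ be the largest index with $a_m\le\lambda^hd/5$. Then $1\le m\le\log_2n$ and $a_m\ge\lambda^hd/10$.

*Growing from $u$.* Starting from $A_0=\{u\}$, we construct sets $A_1,\dots,A_m$ with $|A_i|=a_i$. Each vertex of $A_i$ will end a chain of length $ih$ from $u$ that is simple in $V_1$ and visits $W_j$ at time $jh$ for $1\le j\le i$. In round $i$ we reveal membership in $W_i$ only on a set $R_i$ of size $\lceil2a_i/p\rceil$.

Given $A_{i-1}$, Lemma 2.3 provides at least
$$\lambda^h\min\{d^ha_{i-1},n\}\ge5a_i/p$$
endpoints of extensions by $h$ steps. The inequality follows from (2.1), the choice of $m$, and the size of $C$. Since $\sum_{j\le i}\lceil2a_j/p\rceil\le5a_i/p$, we can choose $R_i$ among these endpoints, disjoint from $R_1,\dots,R_{i-1}$.

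Conditionally on the past, $|R_i\cap W_i|$ is binomial with mean at least $2a_i$. It is less than $a_i$ with probability at most $e^{-a_i/4}\le n^{-\kappa-1}$. Otherwise, choose $A_i\subseteq R_i\cap W_i$.

After round $m$, extend by $h-1$ more steps. We obtain a set $T$ of endpoints of chains of length $g=(m+1)h-1$, where
$$|T|\ge\lambda^{h-1}\min\{d^{h-1}a_m,n\}\ge s .$$

*Growing from $v$.* Repeat the procedure inside $V_2$, starting from $\phi(v)$ and using $\phi(W_1),\phi(W_2)$. This gives a set $T'$ of at least $s$ endpoints of chains $\phi(v)=v_0,\dots,v_g$, with $\phi(v_{ih})\in W_i$ for $1\le i\le m$.

*Joining the chains.* Each of $T,T'$ lies in one side, and $T'$ lies in the same side as $\phi(T)$. By (P3), fewer than $2s$ vertices in the side opposite to $T$ lack a neighbor in $T$, and the same holds for $T'$. By Lemma 2.2, at least $\gamma n/4-4s\ge\gamma n/5$ vertices $z\in V_3$ satisfy both $\phi(z)\in N(T)$ and $z\in N(T')$.

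Nothing has been revealed in $V_3$, so one such $z$ lies in $W_{m+1}$ except with probability $e^{-\gamma d/5}$. Choosing the corresponding chains, we get the chain
$$u_0,\dots,u_g,\ z,\ \phi(v_g),\dots,\phi(v_0).$$
It has the required properties with $r=2m+2$, because $\phi(v_{ih})$ appears at time $(r-i)h$. The total failure probability is at most $2mn^{-\kappa-1}+e^{-\gamma d/5}\le n^{-\kappa}$. $\square$

**Corollary 4.2.** *With high probability over $G_2$, every completion is linked.*

*Proof.* Let $\phi$ be the identity. Consider a set $S$ with $|S|\le10k$, distinct $x,y\in S$, and $u,v\in S$ in the same side. Apply Lemma 4.1 with
$$V=[n]\setminus S,\qquad W_1=N_{G_2}(y)\cap V,\qquad W_2=N_{G_2}(x)\cap V.$$
There are at most $n^{10k+5}$ choices, so with high probability all the chains exist.

These chains give (L2). For (L1), take $x=v=u$ and use the path $u_0,\dots,u_h,y$. In the bipartite case, the hypotheses of (L1) and (L2) ensure by parity that the edges of $G_2$ used belong to $K$.

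For (L3), partition $[n]\setminus S$ into two $M$-closed $\gamma$-rich sets. Grow chains of length $h$ for $\phi=M$, from $x$ in the first set and from $y$ in the second. By Lemma 2.3 and (2.1), each collection has at least $s$ endpoints. The two sets of endpoints lie in opposite sides, so (P3) gives an edge between them. This produces an alternating path of length $4h+1=4k-3$. $\square$

## 5. Endgame

It remains to prove that every completion is movable. We first insert edges outside a small exceptional set, and then shrink that set until it is empty.

Let $M$ be a perfect matching of a completion $G$, and let $V$ be $M$-closed. An edge $ab$ of $G-V$ is *insertable through $V$* if some sequence of switches inside $V\cup\{a,b,M(a),M(b)\}$ turns $M$ into a matching containing $ab$. Write $I(\alpha,t)$ for the following statement about $(G,M)$.

> For every $M$-closed $\alpha$-rich set $V$, there is a set $B$ with $|B|\le t$ such that every edge of $G$ with both ends outside $V\cup B$ is insertable through $V$.

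### 5.1. Inserting most edges

**Lemma 5.1.** *With high probability over $G_2$, the statement $I(\gamma_{2k},\varepsilon n)$ holds for every completion $G$ and every perfect matching $M$ of $G$.*

*Proof.* Fix a perfect matching $M$ of $K$ and an $M$-closed $6\gamma$-rich set $V$. Call $a\notin V$ *good* if the conclusion of Lemma 4.1 holds with
$$\phi=M,\qquad u=M(a),\qquad W_1=W_2=N_{G_2}(a)\cap V$$
for every $v\notin V$ in the same side as $M(a)$.

Each $a$ fails to be good with probability at most $n^{1-\kappa}$. These events are independent, since they depend on disjoint sets of edges of $G_2$. The probability that at least $\varepsilon n$ vertices fail is at most $2^nn^{-(\kappa-1)\varepsilon n}\le2^nn^{-2n}$. There are at most $n^n2^n$ pairs $(M,V)$. So with high probability, fewer than $\varepsilon n$ vertices fail for every pair.

Now let $M$ be a matching of a completion $G$, and let $B$ be the set of failing vertices for $(M,V)$. Take an edge $ab\notin M$ of $G-V$ with $a\notin B$, and take the chain $M(a)=u_0,\dots,u_{rh}=b$. For $i=1,\dots,r$ in turn, switch along the $2k$-cycle
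$$a,\ u_{(i-1)h},\ M(u_{(i-1)h+1}),\ u_{(i-1)h+1},\ \dots,\ M(u_{ih}),\ u_{ih}.$$
The closing edge $u_{ih}a$ belongs to $G_2\cap K$ for $i<r$, and it equals $ba$ for $i=r$. Just before step $i$, the vertex $a$ is matched to $u_{(i-1)h}$ and the later part of the chain is untouched. So the cycle is alternating, and after the switch $a$ is matched to $u_{ih}$. The final matching contains $ab$. $\square$

### 5.2. Shrinking the exceptional set

**Lemma 5.2.** *Fix a completion $G$ and a perfect matching $M$ of $G$. If $0\le j<2k$ and $t\le\varepsilon n$, then $I(\gamma_{j+1},t)$ implies $I(\gamma_j,t/\sqrt d)$.*

*Proof.* Let $V$ be $M$-closed and $\gamma_j$-rich. Partition it into $9k$ *parts* that are $M$-closed and $\gamma_{j+1}$-rich. Apply the hypothesis to each part, and let $B$ be the union of the exceptional sets. Then $|B|\le9kt$.

Enlarge $B$ by repeatedly adding a vertex with at least $\gamma d$ neighbors in the current set, for as long as possible. If $B$ is nonempty, fewer than $|B|$ vertices are added. Otherwise a set of size $2|B|\le\beta n$ would violate (P2). Call the final set $\widehat B$, so $|\widehat B|\le18kt\le\beta n$.

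Let $B'$ be the set of all vertices with at least $\gamma d$ neighbors in $\widehat B$. Then $B'\subseteq\widehat B$, and (P2) gives
$$|B'\cup M(B')|\le\frac{36kt}{\beta d}\le\frac t{\sqrt d}.$$
We show that $B'\cup M(B')$ can serve as the exceptional set for $V$. Every vertex outside $B'$ has at least $5\gamma d$ neighbors in $X\setminus\widehat B$ for each part $X$.

*Step 1: finding paths.* Let $X_1,\dots,X_{2h}$ be distinct parts. Let $A\subseteq X_1\setminus\widehat B$ and $A'\subseteq X_{2h}\setminus\widehat B$ lie in opposite sides and have at least $\gamma d$ vertices each. We claim that $G_1$ contains a path $z_1\cdots z_{2h}$ from $A$ to $A'$ with $z_i\in X_i\setminus\widehat B$.

Apply (2.2) $h-1$ times from each end. This reaches subsets of $X_h\setminus\widehat B$ and $X_{h+1}\setminus\widehat B$ in opposite sides, each of size at least $\beta^{h-1}\min\{\gamma d^h,n\}\ge s$. By (P3), they are joined by an edge, which proves the claim.

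Each edge of this path avoids $B$, so it is insertable through any other part. Vertex-disjoint edges of the path can be inserted together by giving each its own additional part, since the switches then take place in disjoint $M$-closed sets.

*Step 2: giving a vertex many partners.* Let $a\notin V\cup B'\cup M(B')$. Reserve $3h$ parts for $a$, including $X_1,\dots,X_{2h}$, and let $V_a$ be their union. Call $w\in N(a)\cap X_1\setminus\widehat B$ *available to $a$* if switches inside $V_a\cup\{a,M(a)\}$ can produce a matching containing $aw$.

Suppose the set $A$ of unavailable such $w$ has at least $\gamma d$ elements. Apply Step 1 with $A'=N(M(a))\cap X_{2h}\setminus\widehat B$. Insert $z_1z_2,z_3z_4,\dots,z_{2h-1}z_{2h}$ through the other $h$ reserved parts. The $2k$-cycle
$$a,z_1,\dots,z_{2h},M(a)$$
is now alternating, and switching it matches $a$ to $z_1\in A$. This is a contradiction. Hence at least $4\gamma d$ vertices are available to $a$.

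*Step 3: inserting an edge.* Let $ab\in E(G)\setminus M$ have both ends outside $V\cup B'\cup M(B')$. Carry out Step 2 for $a$ and for $b$ with disjoint reserved parts. Step 1 gives a path $z_1\cdots z_{2h}$ with $z_1$ available to $a$, with $z_{2h}$ available to $b$, and with its interior in $2h-2$ new parts.

Insert $az_1$ and $bz_{2h}$. Then insert $z_2z_3,\dots,z_{2h-2}z_{2h-1}$ through $h-1$ further parts. All these sequences act in disjoint $M$-closed sets, and they use $9h-3\le9k$ parts in total. The $2k$-cycle $a,z_1,\dots,z_{2h},b$ is now alternating, and switching it inserts $ab$. $\square$

### 5.3. Completing the proof

**Theorem 5.3.** *With high probability, every completion is movable.*

*Proof.* Assume the conclusion of Lemma 5.1, and fix a completion $G$ and a perfect matching $M$ of $G$. Applying Lemma 5.2 a total of $2k$ times gives $I(\gamma_0,\varepsilon n/d^k)$. Since $\varepsilon n/d^k<1$, the exceptional sets are empty.

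Let $S$ be $M$-closed with $|S|\le10k$, and let $ab$ be an edge of $G-S$. The complement $V$ of $S\cup\{a,b,M(a),M(b)\}$ is $M$-closed and $\gamma_0$-rich. So $ab$ is insertable through $V$, and the switches used avoid $S$. $\square$

*Proof of Theorem 1.6.* Take $C'=2^kC$. The edge probability of $G_0$ is then at least twice that of $G_1$ and $G_2$, so we may couple $G_0$ to contain $G_1\cup(G_2\cap K)$. Every $G$ in the statement is then a completion. By Corollary 4.2 and Theorem 5.3, with high probability all completions are linked and movable. Proposition 3.7 finishes the proof. $\square$

## 6. Frozen Matchings

We now leave the setting of Section 2. Let $G\sim\mathcal G(K,p)$ and $d=np$, and put $\eta=1/(20k)$ and $c=\eta/2^{k+4}$. A perfect matching is *frozen* if it has no alternating cycle of length at most $2k$, that is, if it is isolated in the switch graph.

**Lemma 6.1.** *If $d\ge n^{5\eta}$ and $d^k\le cn\log n$, then with high probability $G$ has a frozen perfect matching.*

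*Proof.* Put $b=\lceil n^\eta/p\rceil=o(n)$ and $D=10n^\eta$. Partition $[n]$ into *blocks* $A\cup B$, where $A,B$ lie in opposite sides and $b\le|A|=|B|\le2b$. Let $\mathcal E$ be the event that all degrees are at most $2d$ and every vertex has at most $D$ neighbors in each block. By Chernoff's bound, $\mathcal E$ holds with high probability.

We treat the blocks in order. Let $U$ be the union of those already treated. Let $M$ be a frozen perfect matching of $G[U]$, chosen as a function of $G[U]$. Condition on $G[U]$, and let $A\cup B$ be the next block.

It suffices to show that, with probability $o(1/n)$, the event $\mathcal E$ holds but $M$ has no frozen extension to $G[U\cup A\cup B]$. In each estimate below, we may therefore assume that the edges already revealed obey the bounds in $\mathcal E$.

*Two kinds of obstruction.* For $x\in A\cup B$, let $R(x)$ be the set of last vertices of paths
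$$x,z_1,M(z_1),\dots,z_j,M(z_j)\qquad(1\le j\le h,\ z_i\in U).$$
An edge $xy$ of $G[A,B]$ is *blocked* if $y$ has a neighbor in $R(x)$. This condition is symmetric in $x$ and $y$. Let $H$ be the graph of unblocked edges of $G[A,B]$.

An edge $e$ of $G[A,B]$ is *risky* if it lies on an even cycle of length at most $2k$ in $G[U\cup A\cup B]$ with the following property. Every second edge of the cycle, starting with $e$, belongs to $M\cup G[A,B]$, and at least two of these belong to $G[A,B]$.

Any perfect matching of $A\cup B$ made of unblocked, nonrisky edges extends $M$ to a frozen matching. Indeed, a short alternating cycle with no new matching edge lies in $U$. With exactly one new matching edge, that edge is blocked. With at least two, those edges are risky.

The degree bounds give $|R(x)|\le2(2d)^h$. They also show that each vertex of $U$ lies in $R(x)$ for at most $2(2d)^{h-1}D$ choices of $x$. Since $pd^h\le c\log n$, we have
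$$(1-p)^{|R(x)|}\ge e^{-2p|R(x)|}\ge n^{-\eta/8}. \tag{6.1}$$

We claim that each of the following fails together with $\mathcal E$ with probability $o(1/n)$.

1. The graph $H$ has minimum degree at least $n^{3\eta/4}$.
2. For every $S\subseteq A$ with $|S|\ge bn^{-\eta/2}$, more than half the vertices of $B$ have at least $n^{\eta/4}$ neighbors in $S$ in the graph $H$. The same holds with $A,B$ exchanged.
3. Every set of $t$ vertices of the block, where $1\le t\le2bn^{-\eta/2}$, spans fewer than $tn^{2\eta/3}$ edges of $G$.
4. Every vertex lies in at most $\log^3n$ risky edges.

*Proof of 1.* Reveal $G[U\cup A]$. For fixed $x\in A$, the events $xy\in H$ are independent over $y\in B$. By (6.1), the expected number that occur is at least $n^{7\eta/8}$. Apply Chernoff's bound and a union bound, and argue symmetrically for $B$.

*Proof of 2.* Again reveal $G[U\cup A]$. Fix $S$ and $y\in B$, and let $I_x$ be the indicator of $xy\in H$. The sum $X_y=\sum_{x\in S}I_x$ has mean $\mu\ge p|S|n^{-\eta/8}\ge n^{3\eta/8}$. For $x\ne x'$,
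$$\operatorname{Cov}(I_x,I_{x'})=p^2(1-p)^{|R(x)\cup R(x')|}\big(1-(1-p)^{|R(x)\cap R(x')|}\big)\le p^3|R(x)\cap R(x')|.$$
The sum of these covariances is at most
$$p^3|S|\cdot2(2d)^h\cdot2(2d)^{h-1}D=p|S|\cdot O(D\log^2n/d)\le\mu .$$
By Chebyshev's inequality, $\mathbb P(X_y<n^{\eta/4})\le8n^{-3\eta/8}$. The variables $X_y$ are independent over $y$. A union bound over $S$ and over the set of failing vertices $y$ gives probability at most $4^{|B|}(8n^{-3\eta/8})^{|B|/2}=o(1/n)$.

*Proof of 3.* A fixed set of size $t$ spans $O(tn^{\eta/2})$ edges in expectation. So the failure probability is at most $\sum_{t\ge1}n^t2^{-tn^{2\eta/3}}=o(1/n)$.

*Proof of 4.* Fix $x$ in the block and an ordered partition $(J,J')$ of $[n]\setminus\{x\}$. Reveal all edges except those from $x$ to $J'$.

Consider paths from $x$ in $G[U\cup A\cup B]$ of odd length at most $2k-1$ whose first edge goes to $J$. Require their even-numbered edges to lie in $M\cup G[A,B]$, with at least one in $G[A,B]$. Let $F$ be the set of vertices of $J'\cap(A\cup B)$ that end such a path. This set is determined by the revealed edges.

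Each consecutive pair of steps has at most $2d+D^2\le3d$ choices. At least one pair has at most $D^2$ choices, and the last step has at most $D$. Hence
$$|F|\le k^2(3d)^{k-2}D^3,\qquad p|F|=O(D^3\log n/d)\le1 .$$
So $x$ has more than $\log n$ neighbors in $F$ with probability $n^{-\omega(1)}$.

Apply this to the $O(\log n)$ ordered partitions given by the binary digits of the vertex labels. If $xy$ is risky, one of these partitions puts $y$ in $J'$ and the other cycle-neighbor of $x$ in $J$. Then $y\in F$. Thus $x$ lies in $O(\log^2n)$ risky edges, and a union bound over $x$ proves 4.

*Extending the matching.* Assume 1–4, and delete the risky edges from $H$. Suppose the remaining graph has no perfect matching. By Hall's theorem, there are nonempty $S\subseteq A$ and $T\subseteq B$ with $|S|+|T|=|A|+1$ and no remaining edge between them. By symmetry, assume $|S|\le|T|$, so $|T|>|B|/2$.

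If $|S|\ge bn^{-\eta/2}$, then 2 and 4 give a remaining edge between $S$ and $T$, a contradiction. Otherwise, by 1 and 4, the $2|S|-1$ vertices of $S\cup(B\setminus T)$ span at least $|S|(n^{3\eta/4}-\log^3n)$ edges. This contradicts 3. Hence $M$ has a frozen extension. $\square$

*Proof of Theorem 1.7.* By the theorems of Erdős and Rényi [10, Chapter 4], $\mathcal G(K,q)$ has a perfect matching with high probability whenever $q\ge2.5n^{-1}\log n$. Color the edges of $G$ red or blue at random. Each color class is distributed as $\mathcal G(K,p/2)$, so with high probability $G$ has two edge-disjoint perfect matchings.

If $d\ge n^{1/(4k)}$, Lemma 6.1 gives an isolated vertex of $\mathcal H_k(G)$, which is therefore disconnected.

If $d<n^{1/(4k)}$, the expected number of vertices on cycles of length at most $2k$ is at most $\sum_{\ell\le2k}d^\ell\le2\sqrt n$. So with high probability some vertex lies on no such cycle. No switch changes its partner, and hence the two edge-disjoint matchings lie in different components. $\square$
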